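# Generic bases of upper cluster algebras without the full rank hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a quiver have a reddening sequence. We prove that specialization from principal coefficients onto the upper cluster algebra is surjective for every choice of geometric coefficients. Consequently the generic Caldero–Chapoton functions, and likewise the theta functions, form a basis of the upper cluster algebra. No rank or convexity assumption is needed.

## 1. Introduction

Let $\widetilde B$ be an integer $(n+m)\times n$ matrix with skew-symmetric top part $B$, and let $\widetilde Q$ and $Q$ be the corresponding quivers. Let $\mathcal U(\widetilde B)$ be the upper cluster algebra over $R_0=\mathbb Q[x_{n+1}^{\pm1},\dots,x_{n+m}^{\pm1}]$. Let $\mathcal U_{\rm prin}$ be the upper cluster algebra of $B$ with invertible principal coefficients $Y_1,\dots,Y_n$. The substitution $Y_j\mapsto\prod_{i>n}x_i^{b_{ij}}$ gives a map
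$$\operatorname{sp}:\ \mathcal U_{\rm prin}\otimes_{\mathbb Q[Y^{\pm1}]}R_0\longrightarrow\mathcal U(\widetilde B).$$

### Previous results

Geiss, Labardini-Fragoso and Schröer [GLFS] proved that the generic Caldero–Chapoton functions form a basis of $\mathcal U(\widetilde B)$, for all coefficients, when $B$ comes from a surface with at least two marked points on the boundary. For $B$ with a reddening sequence, the following is known.

- Qin [Qi] proved the same statement when $\widetilde B$ has full rank.
- Gross, Hacking, Keel and Kontsevich [GHKK, Prop. 0.14] proved that the theta functions form a basis for principal or very general coefficients. They also proved it when the columns of $\widetilde B$ lie in a strictly convex cone in some seed.
- Cheung, Magee, Mandel and Muller [CMMM, Thm. 3.10] proved that theta functions remain independent after specialization. Thus $\operatorname{sp}$ is injective.
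- Fei [Fe, Thm. D] deduced, in a setting that also includes many skew-symmetrizable matrices, that the generic functions form a basis of the *image* of $\operatorname{sp}$, the middle cluster algebra. This gives a basis of $\mathcal U(\widetilde B)$ when the two algebras are known to coincide, for example in full rank or when the cluster algebra equals $\mathcal U(\widetilde B)$.
- Li [Li] proved that they coincide for closed surfaces with at least two punctures and trivial coefficients.

### New results

We prove that the middle and upper algebras always coincide.

**Theorem A.** *If $B$ has a reddening sequence, then $\operatorname{sp}$ is an isomorphism for every $\widetilde B$. The spectrum of $\mathcal U(\widetilde B)\otimes\mathbb C$ is a normal Gorenstein variety with canonical singularities, and the cluster tori cover it up to codimension two.*

**Theorem B.** *Suppose that $B$ has a reddening sequence. For every $\widetilde B$ and every non-degenerate potential $\widetilde S$ on $\widetilde Q$, the set $\mathcal B_{(\widetilde Q,\widetilde S)}(Q,S)$ of generic Caldero–Chapoton functions of [GLFS] is an $R_0$-basis of $\mathcal U(\widetilde B)$. The theta functions also form a basis, so the full Fock–Goncharov conjecture of [GHKK] holds for the $\mathcal A$-variety of $\widetilde B$.*

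By [Mi], the theorems apply with arbitrary coefficients to every marked surface except the closed once-punctured ones. They also apply to the moduli spaces of $\mathrm{SL}_N$-local systems for which Goncharov and Shen [GS] construct cluster Donaldson–Thomas transformations. The hypothesis of Theorem A cannot be omitted, since $\operatorname{sp}$ is not surjective for the Markov quiver [MM, Cor. 7.1.2].

### Method

We show that the image of $\operatorname{sp}$ is normal and that every prime divisor of its spectrum meets a cluster torus. This codimension-two strategy, and its combination with freezing, follow [MM] and [Li]. The main work is to exclude a divisor on which *all* cluster variables vanish.

Section 4 computes asymptotic orders of vanishing for the grading by $\ker B$. Section 5 finishes the proof when all columns of $B$ have gcd at most $2$. It uses a reflection argument modelled on the Weyl groups of [Na] and [GS]. Section 6 treats the remaining case by a maximum principle.

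## 2. Set-up

From now on $B$ has a reddening sequence, and $P=\mathcal U_{\rm prin}\otimes\mathbb C$.

In a seed $s$, write $x_1,\dots,x_n$ for the cluster, $B$ for the matrix, $b_j$ for its columns, and $|b_j|$ for the gcd of the entries of $b_j$. This gcd is invariant under mutation. Write $Y_j$ for the coefficients of $s$; they are coordinates on the coefficient torus. Put $\hat y_j=Y_jx^{b_j}$.

We consider cluster variables up to units of the coefficient ring. Mutation at $k$ then reads
$$x_kx_k'=x^{[-b_k]_+}(1+\hat y_k),\qquad \hat y_k'=\hat y_k^{-1},\qquad \hat y_j'=\hat y_j\,\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}.\tag{1}$$
Two vertices with parallel nonzero columns are never adjacent.

We use four known facts.

**(F1)** In any seed, $P$ consists of the Laurent polynomials in which, for all $j$ and all $e>0$, the coefficient of $x_j^{-e}$ is divisible by $(1+\hat y_j)^e$ [BFZ, Cor. 1.9].

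**(F2)** Every cluster variable has the form $x^gF(\hat y)$, where $F$ is a polynomial with nonnegative coefficients and constant term $1$ [FZ, DWZ, LS]. The exchange pattern does not depend on the coefficients [CKLP]. In a cluster variable other than $x_k$, the lowest exponent of $x_k$ is at most $0$, and it equals $0$ if the two variables lie in a common cluster [CL].

**(F3)** Reddening sequences are inherited under mutation and by full subquivers [Mu]. So for each seed $s$ there is a seed $s[1]$ which, suitably labelled, has the same matrix and has cluster variables $I_i=x_i^{-1}F_i(\hat y)$ [BDP].

**(F4)** The algebra $P$ is finitely generated. It is free over $\mathbb C[Y^{\pm1}]$, with a basis of theta functions [GHKK, Thm. 0.12, Prop. 0.14 and §8].

Let $R=\mathbb C[t_1^{\pm1},\dots,t_m^{\pm1}]$. Specialize each $Y_j$ to an element $y_j\in R$ that is a *positive real* multiple of a Laurent monomial. The rings $L_s=R[x_1^{\pm1},\dots,x_n^{\pm1}]$ of the various seeds lie in a common field.

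Let $M$ be the image of $P\otimes_{\mathbb C[Y^{\pm1}]}R$ in this field, and put $X=\operatorname{Spec}M$. Each $L_s$ is a localization of $M$ and defines an open *cluster torus* in $X$. A *divisor* means a prime divisor $D_w\subset X$, which we identify with its valuation $w$.

**Theorem 2.1.** *The variety $X$ is normal and Gorenstein with canonical singularities. Every divisor meets a cluster torus. Hence $M=\bigcap_sL_s$.*

We also need larger charts. If $J$ is a set of pairwise non-adjacent vertices, then (F1) and the pairwise coprimality of the binomials $1+\hat y_j$ over $\mathbb C[Y^{\pm1}]$ give
$$M[x_i^{-1}:i\notin J]=R[x_i^{\pm1}:i\notin J][x_j,x_j':j\in J].\tag{2}$$
The only relations are the exchange relations (1). The same description holds for $P$.

## 3. Divisors

### 3.1 Valuations on a torus

Let $\Omega$ be the wedge of the forms $d\log$ of all coordinates of a cluster torus. Up to sign it is independent of the seed. For a divisorial valuation $w$ with value group $\mathbb Z$, put $A(w)=1+\operatorname{ord}_w\Omega$.

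For a real weight vector $v$, let $\operatorname{val}_v$ be the monomial valuation. Suppose $h$ is an irreducible $v$-homogeneous Laurent polynomial. We always normalize $h$ to have nonzero constant term. Decompose a Laurent polynomial as $f=\sum_d f_d$ by $v$-degree, and put
$$w_{v,h}(f)=\min_d\,(d+\operatorname{ord}_hf_d).$$
This is a valuation, and $w_{0,h}=\operatorname{ord}_h$. For fixed $h$ and $f$, it is a minimum of affine functions of $v$, hence concave in $v$.

**Lemma 3.1.** *Let $v$ be the vector of values of $w$ on the coordinates. Then $A(w)\ge0$. Moreover, $A(w)=0$ if and only if $w=\operatorname{val}_v$, and $A(w)=1$ if and only if $w=w_{v,h}$ for some $h$.*

*Proof.* If $v=0$, then $w$ has a centre on the smooth torus and the statement is standard.

Otherwise choose monomial coordinates $z_1,\dots,z_N$ with $w(z_1)=e>0$ and $w(z_i)=0$ for $i>1$. Let $\mathfrak p$ be the centre of $w$ on $\mathbb C[z_2^{\pm1},\dots,z_N^{\pm1}]$. Take regular parameters $f_1,\dots,f_c$ at $\mathfrak p$, and complete them by units $g_i$ to étale coordinates. Up to a unit, $\Omega=f_1\cdots f_c\,\eta$, where
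$$\eta=d\log z_1\wedge\bigwedge d\log f_i\wedge\bigwedge d\log g_i .$$
The form $\eta$ has at most a simple pole, so $A(w)\ge\sum w(f_i)\ge c$.

If $c=0$, then $w=\operatorname{val}_v$ and $A(w)=0$. Thus $A(w)=1$ exactly when $\mathfrak p=(h)$, $w(h)=1$, and $\eta$ has a pole. In that situation the residue of $\eta$ is $\pm d\log(z_1/h^e)\wedge\bigwedge d\log g_i$. It is nonzero exactly when the residue of $z_1/h^e$ is transcendental over the residue field of $\mathfrak p$, that is, when $w=w_{v,h}$. ∎

In particular, both classes of valuations are independent of the seed. For $w=w_{v,h}$ with all $w(t_i)=0$, equation (1) gives
$$w(x_k')=-v_k+\min\big(\langle v,[b_k]_+\rangle,\langle v,[-b_k]_+\rangle\big)+\varepsilon_k,\tag{3}$$
where $\varepsilon_k=1$ if $h\mid1+\hat y_k$, and $\varepsilon_k=0$ otherwise. For $\operatorname{val}_v$ the same formula holds with $\varepsilon_k=0$. By (F2), (F3) and the positivity of the $y_j$,
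$$\operatorname{val}_v(I_i)\le-v_i.\tag{4}$$

### 3.2 Normality

**Proposition 3.2.** *The variety $X$ is normal and Gorenstein with canonical singularities. It is open and closed in $\operatorname{Spec}(P\otimes R)$.*

*Proof.* A monomial valuation that is nonnegative on $M$ vanishes on the units $t_i$, and is then trivial by (4). Hence $A(w)\ge1$ for every divisorial valuation that is nonnegative on $M$. The same holds for $P$.

The ring $P$ is normal. By (F1), one cluster torus and its $n$ neighbours contain all codimension-one points of $\operatorname{Spec}P$. So the volume form generates the canonical module, and $P$ has canonical singularities. (This is an argument of Keel; see [CMMM].) Therefore $P$ is Cohen–Macaulay [KM, Thm. 5.22], and hence Gorenstein.

By flatness (F4) and base change, $\widehat M=P\otimes R$ is Gorenstein of pure dimension $n+m$, with dualizing module $\widehat M\,\Omega$. Let $M'$ be the normalization of $M$. The form $\Omega$ has no poles on $\operatorname{Spec}M'$, so it is a section of
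$$\omega_{M'}=\operatorname{Hom}_{\widehat M}(M',\widehat M\,\Omega).$$
This gives an $\widehat M$-linear map $M'\to\widehat M$ that is the identity over a cluster torus. Composing with $\widehat M\to M$ shows that $M'=M$ and that $\widehat M\to M$ splits. Thus $M$ is a direct factor of $\widehat M$, and all the claims follow. ∎

So every divisor of $X$ has $A(w)=1$, and has the form $w_{v,h}$ in every seed.

### 3.3 A reduction

Call a divisor *deep* if all cluster variables vanish on it.

**Lemma 3.3.** *To prove Theorem 2.1, it suffices to show that there is no deep divisor when $m=0$ and $B$ has no zero column.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $w$ be a divisor that meets no cluster torus.

By (F1), $M[x_k^{-1}]$ is the algebra attached to $Q\setminus k$ over $R[x_k^{\pm1}]$, with coefficients $y_jx_k^{b_{kj}}$. This holds in every seed. So $w$ is deep, by (F3) and induction. If $b_k=0$, then (3) gives $w(x_k)+w(x_k')\le1$, a contradiction. Hence $B$ has no zero column.

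Suppose $w$ is positive on some nonzero element of $R$. Then $h\in R$ in every seed, so all $\varepsilon_k$ vanish. By (3), $w$ and $\operatorname{val}_v$ agree on all cluster variables. This contradicts (4).

Hence $D_w$ dominates $\operatorname{Spec}R$. The general fibre of $X\to\operatorname{Spec}R$ is integral and contains a dense cluster torus. The set $\mathbb R_{>0}^m$ is Zariski dense. So for a general $\tau\in\mathbb R_{>0}^m$, the fibre over $\tau$ is the variety attached to the constant coefficients $y_j(\tau)$, and $D_w$ cuts out a deep divisor on it. ∎

**Until Section 7, assume that $m=0$ and that $B$ has no zero column.**

The form $\omega=\sum_{i<j}b_{ij}\,d\log x_i\wedge d\log x_j$ is independent of the seed [GSV]. It has at most a logarithmic pole along any divisorial valuation $w$, with residue $\pm d\log x^{Bv}$.

**Lemma 3.4.** *For every divisor $w=w_{v,h}$, the function $\hat y^{\,v}=y^vx^{Bv}$ equals $\pm1$ on $D_w$. In particular $\operatorname{Res}_w\omega=0$.*

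*Proof.* Following [FG], consider the class
$$W=\prod_{i<j}\{x_i,x_j\}^{b_{ij}}\prod_j\{Y_j,x_j\}\in K_2(\operatorname{Frac}P).$$
Its tame symbol along $x_k=0$ is $\hat y_k^{\pm1}=-1$. Its other tame symbols on $\operatorname{Spec}P$ are trivial.

By Proposition 3.2 and flatness, the local ring $\mathcal O$ of $\operatorname{Spec}P$ at the generic point of $D_w$ is regular. Exactness of the Gersten complex [Qu] shows that $W^2$ comes from $K_2(\mathcal O)$. At the generic point of $X$ this lift is given by the displayed formula, since $K_2$ of that local ring injects into $K_2(\operatorname{Frac}P)$.

Thus $W^2|_X$ comes from $K_2(\mathcal O_{X,D_w})$, and its tame symbol along $w$ is trivial. That symbol is $\hat y^{\pm2v}|_{D_w}$. ∎

## 4. Orders of vanishing

### 4.1 The grading

Let $K=\ker B\subset\mathbb R^n$, with dual $K^*=\mathbb R^n/B\mathbb R^n$. Grade $P$ and $M$ by letting $\deg x^a$ be the class of $a$ and $\deg Y_j=0$. All cluster variables are homogeneous. This identifies the spaces $K$ of different seeds, through $\alpha_i=\langle\alpha,\deg x_i\rangle$. We abbreviate $\alpha(f)=\langle\alpha,\deg f\rangle$.

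Put
$$G_s=\{\deg x^a:a\in\mathbb R_{>0}^n\},\qquad G=\bigcup_sG_s .$$
The cones $G_s$ are open, and $G_{s[1]}=-G_s$. The set $G$ is *connected*. Indeed, if $a_k=0$ and the other $a_i$ are positive, then adding a small multiple of a column $b_j$ with $b_{kj}\ne0$ makes $a$ positive. So $G_s$ meets $G_{\mu_ks}$.

Call a divisor *invariant* if its ideal is homogeneous. Its polynomial $h$ is then homogeneous of degree $0$. Deep divisors are invariant, being components of $\{x_1=0\}$.

Fix homogeneous generators $f_i$ of $M$. For a rational-valued valuation $w\ge0$ on $M$, put
$$\psi_w(d)=\min\Big\{\sum c_iw(f_i):c_i\ge0,\ \sum c_i\deg f_i=d\Big\},\qquad N_w=\psi_w^{-1}(0).$$
The function $\psi_w$ is nonnegative, convex and piecewise linear on all of $K^*$. For rational $d$, it is the minimum of $w(f)/N$ over $N\ge1$ and $0\ne f\in M_{Nd}$. The cone $N_w$ is generated by the degrees of the homogeneous $f$ with $w(f)=0$.

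For an invariant divisor, $N_w$ has full dimension, because the $w$-units $x^a/h^{\langle v,a\rangle}$ realize all degrees. If $h$ is homogeneous, $v-q\in K$, and both valuations are nonnegative on $M$, then
$$\psi_{w_{v,h}}=\psi_{w_{q,h}}+\langle v-q,\cdot\rangle.\tag{5}$$

### 4.2 Following a valuation through mutations

Let $w=w_{v,h}$ with $v$ integral and $\operatorname{Res}_w\omega=0$. These conditions are independent of the seed. If $Bv\ne0$, then $x^{Bv}$ is constant modulo $h$. So we may take $h=x^z-\zeta$, where $z$ is the primitive vector on the ray $\mathbb R_{>0}Bv$. Put
$$S=\{j:h\mid1+\hat y_j\},\qquad S^\pm=\{j\in S:b_j\in\pm\mathbb R_{>0}z\},\qquad u=v-\sum_{j\in S^+}e_j .$$
Then $S=S^+\sqcup S^-$.

**Lemma 4.1.** *Suppose that $Bv\ne0$ and $Bu\in\mathbb R_{>0}Bv$ in one seed. Then this holds in every seed, and the valuation $\operatorname{val}_u$ is independent of the seed.*

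*Proof.* Mutate at $k$. The numbers $\langle v,b_k\rangle=-(Bv)_k$, $\langle u,b_k\rangle$, and $b_{jk}$ for $j\in S^+$ all have the same sign. Choose $\epsilon=\pm1$ with $\epsilon\langle v,b_k\rangle\le0$. Let $E$ be the linear involution that replaces the coordinate $a_k$ of a vector $a$ by $-a_k+\langle a,[\epsilon b_k]_+\rangle$. Then
$$B'E=E^TB,\qquad v'=Ev+\varepsilon_ke_k,\qquad Ee_j=e_j\quad(j\in S^+\setminus k).$$
The weight of $\operatorname{val}_u$ in the new seed is $Eu$. It suffices to show that $B'v'\in\mathbb R_{>0}E^Tz$ and $u'=Eu$.

Suppose $z_k\ne0$. Then $\varepsilon_k=0$ and $B'v'=E^TBv$. For $j\in S^+$ we have $b_j'=E^Tb_j$, and (1) shows that $\hat y_j'/\hat y_j$ has residue $1$ at $w$. So $S^+\subseteq S'^+$, and equality follows by symmetry. Hence $u'=Eu$.

Suppose $z_k=0$. Then $E^Tz=z$, and $B'v'=Bv-\varepsilon_kb_k$ is a positive multiple of $z$ by hypothesis. For $j\ne k$, a column parallel to $z$ is unchanged, and so is its $\hat y_j$. Thus $S'^+=S^+$ if $\varepsilon_k=0$, while $k$ passes between $S^+$ and $S^-$ if $\varepsilon_k=1$. Since $Ee_k=-e_k$, we again get $u'=Eu$. ∎

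**Lemma 4.2.** *Let $h=x^z-\zeta$ with $z$ primitive, and let $u\in\mathbb Z^n$ satisfy $Bu\in\mathbb R_{>0}z$. Suppose there is no $j$ with $b_j\in\mathbb R_{>0}z$ and $h\mid1+\hat y_j$. Then:*

*(a) $w_{u,h}$ takes a negative value on $M$;*

*(b) $N_{\operatorname{ord}_h}=K^*$.*

*Proof.* For each integer $\tau\ge1$, Lemma 4.1 applied in the seed $s[1]$ gives
$$w_{\tau u,h}(I_i)=\tau\operatorname{val}_u(I_i)+\mathbf 1_{S_\tau}(i).\tag{6}$$
Here $S_\tau$ is a set of vertices whose columns are positive multiples of one another.

(a) Suppose $w_{u,h}\ge0$ on $M$. Then $u\ge0$, and (4) and (6) give $\operatorname{supp}u\subseteq S_1$. Take $j\in\operatorname{supp}u$. Then $b_j\in\mathbb R_{>0}z$, so $\varepsilon_j=0$, and $u$ vanishes at the neighbours of $j$. By (3), $w_{u,h}(x_j')=-u_j<0$, a contradiction.

(b) Choose $\tau_1<\tau_2$ with $S_{\tau_1}=S_{\tau_2}=S'$. Concavity in $\tau$ and (6) give $\operatorname{ord}_hI_i\le\mathbf 1_{S'}(i)$. Let $\alpha\in K$ be nonnegative on $N_{\operatorname{ord}_h}$. Then $\alpha_i=\alpha(x_i)\ge0$ for all $i$, and $-\alpha_i=\alpha(I_i)\ge0$ for $i\notin S'$. So $\alpha\ge0$ is supported on $S'$, and $B\alpha=0$ forces $\alpha=0$. ∎

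### 4.3 The formula

**Proposition 4.3.** *Let $w=w_{v,h}$ be an invariant divisor, and let $a\in\mathbb R_{\ge0}^n$. If $Bv=0$, put $q=0$. Otherwise order $S^+$ by increasing $a_j/|b_j|$. Then there is a vector $q$, supported on $S^+$ and of the form $(1,\dots,1,\theta,0,\dots,0)$ there, with $0\le\theta\le1$ and $Bq=Bv$. In both cases $w_{q,h}\ge0$ on $M$, and*
$$\psi_{w_{q,h}}(\deg x^a)=0,\qquad \psi_w(\deg x^a)=\langle v-q,a\rangle .$$
*If $q$ is integral, then $w_{q,h}$ is an invariant divisor meeting a cluster torus.*

*Proof.* By (5), the first formula implies the second. Everything is clear when $Bv=0$, so assume $Bv\neq0$.

*Existence of $q$.* If $q$ does not exist, then $Bu\in\mathbb R_{>0}Bv$. Mutate at all vertices of $S^+$. By the proof of Lemma 4.1, we reach a seed with $Bv\ne0$ and $S^+=\varnothing$. This contradicts Lemma 4.2(a).

Use the chart (2) with $J=S$. The valuation $w_{q,h}$ takes the values $q_j$ and $1-q_j$ on $x_j$ and $x_j'$, so it is nonnegative on $M$. Its centre on the chart is cut out by $h$, the $x_j$ with $q_j>0$, and the $x_j'$ with $q_j<1$. If $q$ is integral, then $w_{q,h}$ is $\operatorname{ord}_h$ in the seed obtained by mutating at $\operatorname{supp}q$.

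*The first formula.* For a final segment $U$ of $S^+$, put $a^U=\sum_{j\in U}|b_j|e_j$. The vector $a$ is a nonnegative combination of the $a^U$ and the $e_i$ with $i\notin S^+$. By convexity, it suffices to show that each of their degrees lies in $N_{w_{q,h}}$. This is clear for the $e_i$, and for $a^U$ when $q$ vanishes on $U$. In the remaining case, $q=1$ on $S^+\setminus U$.

Let $D$ be the divisor
$$h=0,\qquad x_j=0\ \ (j\in S^+),\qquad x_j'=0\ \ (j\in S^-).$$
In the chart it is the product of a torus with an affine space, whose coordinates are $x_j'$ for $j\in S^+$ and $x_j$ for $j\in S^-$. After mutation at $S^+$, it is the divisor $\operatorname{ord}_h$. Lemma 4.2(b) applies in that seed, with $u=-e_j$ for any $j\in S^+$. So there is $f\in M$, of degree a positive multiple of $\deg x^{a^U}$, with $f|_D\neq0$.

For $j,l\in U$, the function $f$ has degree zero for $e_j/|b_j|-e_l/|b_l|\in K$. So in each monomial of $f|_D$, the exponent vector of $(x_j')_{j\in U}$ is a multiple of $a^U$. Let $\tau a^U$ be the largest one that occurs.

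By (F1), $\delta_j=x_j\,\partial/\partial Y_j$ is a derivation of $P$. It raises degrees by $\deg x_j$. For $j\in S^+$ it preserves the ideal of $D$ in the chart of $P$, because $\delta_jY_j=x_j$. It induces $x^{[b_j]_+}\partial/\partial x_j'$ on $D$.

Lift $f$ to a homogeneous element of $P$, apply $\prod_{j\in U}\delta_j^{\tau|b_j|}$, and specialize. The result $f'\in M$ again has degree a positive multiple of $\deg x^{a^U}$. Its restriction to $D$ is nonzero and independent of the $x_j'$ with $j\in U$. So $f'$ is nonzero on $D\cap\{x_j'=0:j\in U\}$, which lies in the centre of $w_{q,h}$. Hence $w_{q,h}(f')=0$. ∎

### 4.4 Twins and chambers

Two distinct vertices $j,l$ of a seed are *twins* if $1+\hat y_j$ and $1+\hat y_l$ have a common factor. Then $b_j/|b_j|=\pm b_l/|b_l|$, and we call
$$\alpha=e_j/|b_j|\mp e_l/|b_l|\in K$$
a *twin root*.

Only finitely many invariant divisors have $\psi_w\ne0$, since some generator of $M$ must vanish on such a divisor. The maximal cones of linearity of $\sum_w\psi_w$ form a complete fan in $K^*$. We call them *chambers*. Each $\psi_w$ is linear on each chamber, and across each facet some $\psi_w$ fails to be linear.

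Call a facet *open* if its relative interior meets $G$. We record three consequences.

**(C1)** Any two chambers meeting $G$ are joined by a chain of chambers that are adjacent along open facets. This holds because $G$ is open and connected.

**(C2)** Every open facet lies in $\alpha^\perp$, where $\alpha$ is the root of twins whose columns are positive multiples of each other. Indeed, the vector $q$ of Proposition 4.3 depends only on the ordering of $S^+$.

**(C3)** If $w$ is an invariant divisor and $N_w$ contains a chamber meeting $G$, then $w$ meets a cluster torus. Indeed, in some seed $\langle v-q,a\rangle=0$ for a fixed $q$ and an open set of vectors $a$. So $q=v$ is integral.

## 5. The case where all $|b_j|\le2$

### 5.1 The quotient by the grading

This subsection does not use the bound on $|b_j|$.

Put $r=\operatorname{rank}B$. The field $F_0$ of rational functions of degree zero is the function field of the $r$-dimensional torus with character lattice $\mathbb Z^n\cap B\mathbb R^n$. The degrees of $M$ generate $K^*$ as a cone, so $F_0=\operatorname{Frac}M_0$. For homogeneous $g\ne0$, put
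$$A_g=M[g^{-1}]_0=M[g^{-1}]\cap F_0 .$$
This is a finitely generated normal domain. Every height-one prime of $A_g$ is the centre of an invariant divisor of $X$. This follows from the standard description of the essential valuations of the intersection of a Krull domain with a subfield.

**Lemma 5.1.** *Let $\gamma$ be an invariant divisor meeting a cluster torus, and let $g$ be homogeneous with $\gamma(g)=0$. The centre of $\gamma$ on $\operatorname{Spec}A_g$ has dimension $r-1$ if $\deg g\in\operatorname{int}N_\gamma$. It has dimension $r-2$ if $\deg g\in\partial N_\gamma$.*

*Proof.* Choose a seed with $\gamma=\operatorname{ord}_h$. The residue field of $\gamma|_{F_0}$ has transcendence degree $r-1$.

*Interior degrees.* Let $f,f'\in M$ have the same degree, with $\gamma(f')=0$. For large $N$, we have $N\deg g-\deg f'\in N_\gamma$. So there is a homogeneous $f''$ with $\gamma(f'')=0$ such that $f'f''$ has the degree of a power of $g$. Hence the residue of $f/f'$ is a quotient of residues of elements of $A_g$. The centre therefore has dimension $r-1$.

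*The dimension is always at least $r-2$.* (Compare Kaledin's semismallness argument [Ka].) The variety $X_0=\operatorname{Spec}M_0$ has rational singularities, by Proposition 3.2 and Boutot's theorem [Bo]. The form $\omega$ is a linear combination of forms $d\log\phi\wedge d\log\phi'$ with $\phi,\phi'\in F_0$. Its residue along any prime divisor of $X_0$ vanishes, by Lemma 3.4 applied to a divisor of $X$ above it. So $\omega$ is a reflexive form on $X_0$.

Reflexive forms have a functorial pull-back along all morphisms between varieties with rational singularities, extending the usual one [KS]. Hence $\omega|_{D_\gamma}$ is generically pulled back from the image of $D_\gamma$ in $X_0$. Being the restriction of a form of rank $r$ to a hypersurface, it has rank at least $r-2$. So the image has dimension at least $r-2$. The same bound holds for $A_g\supseteq M_0$.

*Boundary degrees.* The algebra $P$ has a Poisson bracket that is log-canonical in every seed [GSV]:
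$$\{x_i,x_j\}=0,\qquad\{Y_i,x_j\}=\delta_{ij}Y_ix_j,\qquad\{Y_i,Y_j\}=b_{ji}Y_iY_j .$$
Elements of degree zero for the finer grading $x_i\mapsto e_i$, $Y_j\mapsto-b_j$ Poisson-commute with the $Y_j$.

Adjoin roots of the $Y_j$, specialized to the positive roots of the $y_j$. Then $g$ has a lift $\tilde g$ that is homogeneous for the finer grading, and each $f\in A_g$ has a lift of finer degree zero in the localization at $\tilde g$. To obtain these lifts, multiply homogeneous components by suitable monomials in the $(Y_j/y_j)^{1/N}$.

The bracket with the lift of $f$ is linear over the coefficients. It therefore specializes to a degree-preserving derivation of $M[g^{-1}]$. On $F_0$ this derivation is $\{f,\cdot\}$, for the nondegenerate log-canonical bracket $\{\hat y_i,\hat y_j\}=b_{ij}\hat y_i\hat y_j$.

Choose $0\ne\alpha\in K$, nonnegative on $N_\gamma$, with $\alpha(g)=0$. Then
$$\mathfrak a=\sum_{\langle\alpha,d\rangle<0}M[g^{-1}]_d\,M[g^{-1}]_{-d}$$
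is a nonzero Poisson ideal of $A_g$ on which $\gamma$ is positive.

Suppose the centre of $\gamma$ has dimension $r-1$. Its local ring $\mathcal O$ is a discrete valuation ring with uniformizer $h$, and $\mathfrak a\mathcal O=h^e\mathcal O$ with $e\ge1$. Since this is a Poisson ideal, $h$ divides $\{\phi,h\}$ for every monomial $\phi\in F_0$. By nondegeneracy, all invariant vector fields of the $r$-dimensional torus are then tangent to $\{h=0\}$. This is impossible. ∎

**Proposition 5.2.** *Let $\gamma$ be an invariant divisor meeting a cluster torus, and let $C\subseteq N_\gamma$ be a chamber. At most one facet of $C$ lies in $\partial N_\gamma$.*

*Proof.* The argument resembles the description of the Rees valuations of a product of ideals in dimension two [HS, §10.4].

Suppose two facets lie in $\partial N_\gamma$. Choose $g_1,g_2$ with $\gamma(g_i)=0$ whose degrees lie in the relative interiors of these facets. Then $\deg g_1g_2\in\operatorname{int}C$. By Lemma 5.1, the centres of $\gamma$ on $M_0$, $A_{g_1}$ and $A_{g_2}$ have dimension $r-2$, while its centre on $A_{g_1g_2}$ has dimension $r-1$.

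Let $\mathfrak p\subset M_0$ be the centre of $\gamma$; it has height two. Let $A'$ be the normalization of the ring $A_{g_1}A_{g_2}$, localized at $M_0\setminus\mathfrak p$. Then $\gamma\ge0$ on $A'$, and the residues of elements of $A'$ are algebraic over $M_0/\mathfrak p$. We get a contradiction by proving $A_{g_1g_2}\subseteq A'$.

Let $\mathfrak q$ be a height-one prime of $A'$. Its residue field has transcendence degree $r-1$. The prime $\mathfrak q\cap M_0$ either has height one or equals $\mathfrak p$. In the second case, some $A_{g_i}$ has a residue that is transcendental over $M_0/\mathfrak p$. In both cases $\mathfrak q\cap A_{g_i}$ has height one for some $i$. Hence $A'_{\mathfrak q}$ is the valuation ring of $w|_{F_0}$ for an invariant divisor $w$.

For any homogeneous $g$, we have $w\ge0$ on $A_g$ if and only if $w(g)=\psi_w(\deg g)$. This equality holds for $g_1$ and $g_2$. Since $\psi_w$ is linear on $C$, it holds for $g_1g_2$. Thus $A_{g_1g_2}\subseteq A'_{\mathfrak q}$ for every $\mathfrak q$, as required. ∎

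### 5.2 Reflections

**Proposition 5.3.** *If all $|b_j|\le2$, then every invariant divisor meets a cluster torus. In particular, no divisor is deep.*

*Proof.* Suppose $b_j=|b_j|z$ and $x^z-\zeta$ divides $1+\hat y_j$. Then $\zeta$ is real if $|b_j|=1$ and purely imaginary if $|b_j|=2$. This has two consequences.

First, the twins in (C2) satisfy $b_j=b_l$ and $y_j=y_l$. By (F1), exchanging $x_j$ and $x_l$ is an automorphism $\sigma$ of $M$. It permutes the cluster tori and the invariant divisors. It acts on $K^*$ as a reflection fixing $(e_j-e_l)^\perp$, and it preserves $G$ and the set of chambers.

Second, the vector $q$ of Proposition 4.3 is always integral. Indeed, all columns indexed by $S^+$ are equal. If they equal $2z$ and $Bv=cz$, then Lemma 3.4 gives $y^v\zeta^c=\pm1$, so $c$ is even.

Fix a chamber $C$ meeting $G$. Let $\mathcal W$ be the group generated by the automorphisms $\sigma$ attached to the open facets of $C$. Each of them maps $C$ to the adjacent chamber. By (C1), the chambers meeting $G$ are exactly the $\mathcal W$-translates of $C$.

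We claim that all facets of $C$ are open. Suppose that $F$ is not, and choose $w$ such that $\psi_w$ is not linear across $F$. Apply Proposition 4.3 near a general point of $C\cap G$. It gives an invariant divisor $\gamma=w_{q,h}$ that meets a cluster torus, such that $\psi_\gamma$ vanishes on an open subset of $C$, and hence on $C$. By (5), $\psi_\gamma$ is not linear across $F$. So $F\subseteq\partial N_\gamma$.

Let $F'$ be an open facet of $C$, with twins $j,l$ and reflection $\sigma$. By Proposition 5.2, $\psi_\gamma$ vanishes near the relative interior of $F'$. So does $\psi_{\sigma\gamma}=\psi_\gamma\circ\sigma$.

Write $\gamma=w_{v,h}$ in the seed of these twins. Since $h$ has degree zero, $\sigma h=h$, and so $\sigma\gamma=w_{\sigma v,h}$. By (5), the linear form $v-\sigma v\in K$ vanishes on an open set. Hence $\sigma\gamma=\gamma$.

Therefore $N_\gamma$ is $\mathcal W$-invariant, and so contains $G\supseteq G_s\cup(-G_s)$. By convexity $N_\gamma=K^*$, contradicting $F\subseteq\partial N_\gamma$. This proves the claim.

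It follows that every chamber meets $G$. Each $N_w$ contains a chamber, so (C3) finishes the proof. ∎

## 6. The case where some $|b_k|\ge3$

### 6.1 Twin roots in other seeds

**Lemma 6.1.** *Let $\alpha$ be a twin root, and let $s$ be a seed in which $\alpha$ has at least three nonzero entries.*

*(a) In $s$, either $\alpha\ge0$ or $\alpha\le0$.*

*(b) Choose the sign so that $\alpha\ge0$, and suppose $\alpha(x_kx_k')>0$. Let $0\neq f\in P$ be homogeneous. If its expansion in $s$ has nonnegative coefficients and does not involve $x_k$, then $\alpha(f)\ge0$.*

*Proof.* For $\beta\in K$, the number $y^\beta$ is independent of the seed, by (1). Two vertices with parallel columns and associated vector $\beta$ are twins exactly when $y^\beta=1$ and their gcds have the same $2$-adic valuation.

The conclusions of the lemma do not involve $y$. So we may change $y\in\mathbb R_{>0}^n$ and assume that the rational solutions of $y^\beta=1$ are exactly the multiples of $\alpha$. Then all twin roots are proportional to $\alpha$, and $s$ has no twins.

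Take a mutation path from a seed with twins to $s$. Let $s_0$ be the last seed on it that has twins, say $j,l$. The next mutation must enlarge the support of $\alpha$. So it is at a vertex other than $j,l$, and $\alpha_j,\alpha_l$ have the same sign. We take this sign positive.

Let $h$ be an irreducible common factor of $1+\hat y_j$ and $1+\hat y_l$. In the chart (2) for $J=\{j,l\}$, consider the divisor
$$D=\{h=x_j'=x_l'=0\}=T\times\mathbb A^2 .$$
Here $T$ is a torus and $\mathbb A^2$ has coordinates $x_j,x_l$. The form $\omega|_D$ is pulled back from $T$ and has rank $r-2$. Restriction gives a homomorphism $M\to\mathbb C(T)[x_j,x_l]$. It respects the $\alpha$-grading, in which $\mathbb C(T)$ has degree zero and $x_j,x_l$ have positive degree.

**Claim.** In each seed on the path from $s_0$ to $s$, the cluster variables restrict to nonzero, pairwise coprime polynomials.

This holds in $s_0$. Suppose it holds in some seed, and that the next mutation is at $i$. Some $x_p$ with $p\ne i$ has nonconstant restriction, because $\alpha$ has at least two nonzero entries. So it suffices to show that no irreducible factor $\pi$ of any $x_p|_D$ with $p\neq i$ divides $x_i'|_D$.

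If $p$ is adjacent to $i$, then $\pi$ divides exactly one of the two exchange monomials, and we are done. So suppose $p$ is not adjacent to $i$ and $\pi$ divides $x_i'|_D$. On $Z=\{\pi=0\}\subset D$, the only variable of the cluster that vanishes is $x_p$. Hence $1+\hat y_p=1+\hat y_i=0$ on $Z$.

If $b_i$ and $b_p$ are parallel, then $i,p$ are twins. The seed is then $s_0$ and $i\in\{j,l\}$, which we excluded.

If they are independent, use the smooth chart (2) for $J=\{p\}$, which contains the generic point of $Z$. There $1+\hat y_p=x_p\xi$ with $\xi$ regular. The terms of $\omega$ involving $x_p$ add up to
$$\pm d\log x_p\wedge d\log\hat y_p=\pm\hat y_p^{-1}dx_p\wedge d\xi ,$$
which restricts to zero on $\{x_p=0\}$. The other terms are evaluated on logarithmic tangent vectors orthogonal to $b_p$ and $b_i$. Since $b_{ip}=0$, the form $B$ has rank $r-4$ on $b_p^\perp\cap b_i^\perp$. So $\omega|_Z$ has rank at most $r-4$. But $Z$ dominates $T$, so its rank is $r-2$. This contradiction proves the Claim.

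Part (a) follows, since nonzero homogeneous polynomials have nonnegative $\alpha$-degree.

For (b), suppose $\alpha(f)<0$. The image of $f$ in $M$ is nonzero by positivity, and it vanishes on $D$. By the Claim, $D$ meets the torus of $s$. There it is a component of $\{f=0\}$, so the vector field $x_k\partial/\partial x_k$ is tangent to $D$.

The contraction of $\omega$ with this field is $\pm d\log\hat y_k$. The $\mathbb A^2$-directions lie in the kernel of $\omega|_D$, so $\hat y_k|_D\in\mathbb C(T)$. By coprimality, both exchange monomials at $k$ restrict to elements of $\mathbb C(T)$. This contradicts $\alpha(x_kx_k')>0$. ∎

### 6.2 A maximum principle

**Lemma 6.2.** *Suppose $b=|b_k|\ge3$. There is a seed in which $\alpha(x_kx_k')=0$ for every twin root $\alpha$.*

*Proof.* Give $x_k$ degree $1\in\mathbb Z/b$, and give the other initial variables and the coefficients degree $0$. In every seed, the variable with label $k$ has degree $\pm1$, and all the others have degree $0$.

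Let $\Gamma$ be the connected graph whose vertices are the variables with label $k$ and whose edges are their exchanges. By (F3), the substitution $\Sigma:x_i\mapsto I_i$ is an automorphism of the coefficient-free pattern. It negates degrees in both $K^*$ and $\mathbb Z/b$. So it acts on $\Gamma$ without fixed vertices.

Choose a vertex $x^{(0)}$ whose distance $\ell\ge1$ to $\Sigma x^{(0)}$ is minimal. Extend a shortest path to a walk $(x^{(i)})_{i\in\mathbb Z}$ with $x^{(i+\ell)}=\Sigma x^{(i)}$. Fix a twin root $\alpha$ and put $a_i=\alpha(x^{(i)})$, so that $a_{i+\ell}=-a_i$. We will show that $a_{i-1}+a_i=0$ for all $i$. This suffices, because the walk does not depend on $\alpha$.

The assertion is clear if $\ell=1$. If $\ell\ge2$, then $x^{(i-1)}\ne x^{(i+1)}$ for all $i$. Otherwise $x^{(i+1)}$ would be at distance at most $\ell-2$ from its image under $\Sigma$.

Suppose the assertion fails, and put $\mu=\max|a_i|>0$. After possibly negating $\alpha$ and reversing the walk, there is an $i$ with $a_i=\mu$ and $a_{i-1}+a_i>0$. Let $s$ and $s'$ be seeds containing $x_k=x^{(i)}$, in which $x_k$ is exchanged for $x^{(i-1)}$ and $x^{(i+1)}$ respectively.

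In $s$, the vector $\alpha$ is nonzero at $k$ and at a neighbour on each side of $k$. So $\alpha\ge0$ in $s$, by Lemma 6.1(a). Both exchange monomials have $\alpha$-degree at most $2\mu$, and their nonzero exponents are at least $b$. Writing $j\sim k$ for the neighbours of $k$ in $s$, we get
$$\sum_{j\sim k}\alpha_j\le4\mu/b.\tag{7}$$

Some variable $\eta$ adjacent to $k$ in $s'$ involves $x_k$ when expanded in $s$. Otherwise (F1) would give $x^{(i+1)}=x^{(i-1)}\phi$, with $\phi$ a Laurent polynomial in the other variables of $s$. Then (F2) would force $x^{(i+1)}=x^{(i-1)}$. For this $\eta$ we have
$$\alpha(\eta)\le2\mu/b.\tag{8}$$
Indeed, either $\alpha\ge0$ in $s'$ and we argue as for (7), or $\alpha$ is supported on $k$ and one non-adjacent vertex, and then $\alpha(\eta)=0$.

By (F2), the expansion in $s$ has the form $\eta=\sum_{e=0}^Nf_ex_k^e$, with $f_N\ne0$ and $N>0$. The $\mathbb Z/b$-grading gives $b\mid N$. We claim that
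$$f=f_N\prod_{j\sim k}x_j^{N/b}$$
satisfies the conditions (F1).

- For $j\sim k$, a nonzero multiple of $(1+\hat y_j)^e$ has width at least $eb$ in $x_k$. So $x_j^{-e}$ occurs in $\eta$ only if $e\le N/b$, and $f$ has no negative power of $x_j$.
- For the other $j\ne k$, the binomial $1+\hat y_j$ does not involve $x_k$. So the condition passes from $\eta$ to $f_N$.
- The condition at $k$ is empty.

Thus $f\in P$, and Lemma 6.1(b) gives $\alpha(f)\ge0$. With (7) we obtain
$$\alpha(\eta)=N\mu+\alpha(f)-\frac Nb\sum_{j\sim k}\alpha_j\ \ge\ N\mu\Big(1-\frac4{b^2}\Big)\ \ge\ \Big(b-\frac4b\Big)\mu .$$
Comparing with (8) gives $b^2\le6$, a contradiction. ∎

**Proposition 6.3.** *If some $|b_k|\ge3$, then no divisor is deep.*

*Proof.* Let $w$ be deep. Work in the seed of Lemma 6.2. Put $a=[b_k]_++[-b_k]_+$ and $d=\deg x^a=2\deg(x_kx_k')$.

For a chamber $C$, let $\lambda_C$ be the linear form that agrees with $\psi_w$ on $C$. All twin roots vanish on $d$. So by (C1) and (C2), $\lambda_C(d)$ has the same value for all chambers $C$ meeting $G$. Both $d$ and $-d$ lie in the closure of $G$. Hence $\psi_w(d)=-\psi_w(-d)$, and so $\psi_w(d)=0$.

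Proposition 4.3 now gives $\langle v-q,a\rangle=0$. Since $v_j\ge1\ge q_j$ for all $j$, we have $q_j=1$ at every neighbour $j$ of $k$. So all these neighbours lie in $S^+$, and the entries $b_{kj}$ all have the same sign.

One exchange monomial at $k$ is therefore a nonzero constant. The other monomial vanishes on $D_w$, and so does $x_kx_k'$. This contradicts (1). ∎

## 7. Proofs of the theorems

Propositions 3.2, 5.3 and 6.3, together with Lemma 3.3, prove Theorem 2.1.

*Proof of Theorem A.* Take $R=R_0\otimes\mathbb C$ and $y_j=\prod_{i>n}x_i^{b_{ij}}$. By the separation formula [FZ], the rings $L_s$ are the Laurent rings of the seeds of $\widetilde B$. Theorem 2.1 says that $\operatorname{sp}\otimes\mathbb C$ is surjective, and it gives the geometric assertions. Hence $\operatorname{sp}$ is surjective.

Injectivity follows from (F4) and the independence of specialized theta functions [CMMM, Thm. 3.10]; see also [Fe, Thm. D]. A zero column of $\widetilde B$ only splits off a tensor factor $\mathbb Q[x^{\pm1}]$, for which the statement is obvious. ∎

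*Proof of Theorem B.* By Theorem A, every $\mathbb Q[Y^{\pm1}]$-basis of $\mathcal U_{\rm prin}$ specializes to an $R_0$-basis of $\mathcal U(\widetilde B)$. This applies to the theta basis of (F4).

The restriction $(Q,S)$ of $(\widetilde Q,\widetilde S)$ is non-degenerate [GLFS, §1.1]. Let $Z$ range over the generically $\tau^-$-reduced components for its Jacobian algebra, with generic $\mathbf g$-vector $g_Z$ and generic $F$-polynomial $F_Z$. By Qin's theorem [Qi], which uses the mutation invariance proved in [Pl], the functions $x^{g_Z}F_Z(\hat y)$ form a basis of $\mathcal U_{\rm prin}$.

The first $n$ entries of the extended $\mathbf g$-vector of $Z$ form $g_Z$ [GLFS, §2]. Hence $CC_{(\widetilde Q,\widetilde S)}(Z)$ is the specialization of $x^{g_Z}F_Z(\hat y)$, multiplied by a unit of $R_0$. These functions therefore form an $R_0$-basis of $\mathcal U(\widetilde B)$. ∎

## References

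[BDP] T. Brüstle, G. Dupont, M. Pérotin, *On maximal green sequences*, IMRN (2014).

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III*, Duke Math. J. 126 (2005).

[Bo] J.-F. Boutot, *Singularités rationnelles et quotients par les groupes réductifs*, Invent. Math. 88 (1987).

[CKLP] G. Cerulli Irelli, B. Keller, D. Labardini-Fragoso, P.-G. Plamondon, *Linear independence of cluster monomials for skew-symmetric cluster algebras*, Compos. Math. 149 (2013).

[CL] P. Cao, F. Li, *The enough g-pairs property and denominator vectors of cluster algebras*, Math. Ann. 377 (2020).

[CMMM] M.-W. Cheung, T. Magee, T. Mandel, G. Muller, *Valuative independence and cluster theta reciprocity*, arXiv:2505.09585.

[DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, J. Amer. Math. Soc. 23 (2010).

[Fe] J. Fei, *Ramified quivers with potentials, monodromy characters, and cluster bases I*, arXiv:2610.09868.

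[FG] V. Fock, A. Goncharov, *Cluster ensembles, quantization and the dilogarithm*, Ann. Sci. ÉNS 42 (2009).

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras IV*, Compos. Math. 143 (2007).

[GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).

[GLFS] C. Geiss, D. Labardini-Fragoso, J. Schröer, *Generic Caldero–Chapoton functions with coefficients and applications to surface cluster algebras*, arXiv:2007.05483.

[GS] A. Goncharov, L. Shen, *Donaldson–Thomas transformations of moduli spaces of G-local systems*, Adv. Math. 327 (2018).

[GSV] M. Gekhtman, M. Shapiro, A. Vainshtein, *Cluster Algebras and Poisson Geometry*, AMS, 2010.

[HS] C. Huneke, I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge, 2006.

[Ka] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. reine angew. Math. 600 (2006).

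[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.

[KS] S. Kebekus, C. Schnell, *Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities*, J. Amer. Math. Soc. 34 (2021).

[Li] E. Li, *Skein and cluster algebras of punctured surfaces*, arXiv:2503.15037.

[LS] K. Lee, R. Schiffler, *Positivity for cluster algebras*, Ann. of Math. 182 (2015).

[Mi] M. Mills, *Maximal green sequences for quivers of finite mutation type*, Adv. Math. 319 (2017).

[MM] J. Matherne, G. Muller, *Computing upper cluster algebras*, IMRN (2015); arXiv:1307.0579.

[Mu] G. Muller, *The existence of a maximal green sequence is not invariant under quiver mutation*, Electron. J. Combin. 23 (2016).

[Na] Y. Namikawa, *Poisson deformations of affine symplectic varieties, II*, Kyoto J. Math. 50 (2010).

[Pl] P.-G. Plamondon, *Generic bases for cluster algebras from the cluster category*, IMRN (2013).

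[Qi] F. Qin, *Bases for upper cluster algebras and tropical points*, J. Eur. Math. Soc. 26 (2024).

[Qu] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973.
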